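\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\pa}{\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tf}{\operatorname{tf}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\fp}{\operatorname{fp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ep}{\epsilon}
\newcommand{\gb}{\overline{g}}
\newcommand{\Lo}{\mathring{L}}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
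\numberwithin{equation}{section}

\title[Chern-Gauss-Bonnet Formula]{Chern-Gauss-Bonnet Formula for Singular Yamabe Metrics in All Even Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Chern-Gauss-Bonnet formula for singular Yamabe metrics in every even dimension. Each term is conformally invariant, and no condition is imposed on the boundary. The main step is to reduce the anomaly of the renormalized volume to a single pointwise conformal invariant of the boundary. The associated inequality characterizing Poincar\'e-Einstein metrics is shown to extend to metrics of pinched curvature and square integrable Einstein tensor exactly when the dimension is divisible by four. It fails without pinching in dimensions above four, and for every non-umbilic boundary in dimension four. Finally, in all dimensions the singular Yamabe energy is expressed through the Euler characteristic of the boundary and a pointwise conformal invariant.
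\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In this paper we extend the Chern-Gauss-Bonnet formula of Graham and Gursky \cite{GG} from dimension four to all even dimensions, and we remove the umbilicity hypothesis from its conformally invariant form.

Let $(M^{n+1},\gb)$, $n\geq2$, be a smooth compact connected Riemannian manifold with nonempty boundary. There is exactly one complete conformal metric $g=u^{-2}\gb$ on the interior with scalar curvature $R=-n(n+1)$ (\cite{LN}, \cite{AM}, \cite{ACF}). It is called the singular Yamabe metric of the conformal class, and $\gb$ is called a compactification of $g$. Near $\pa M$ write $\gb=dr^2+h_r$, where $r$ is the $\gb$-distance to $\pa M$, and set $h=h_0$.

By a \emph{local invariant of weight $-j$} we mean a universal linear combination of complete contractions of the curvature of $h$, the tensors $\pa_r^kh_r|_{r=0}$, and their covariant derivatives, which is multiplied by $c^{-j}$ under $\gb\mapsto c^2\gb$. It is a \emph{pointwise conformal invariant} if it is multiplied by $e^{-j\omega}$ under $\gb\mapsto e^{2\omega}\gb$ for all $\omega\in C^\infty(M)$.

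The function $u$ is polyhomogeneous (\cite{M}, \cite{ACF}), with
\begin{equation}\label{uexp}
u=r(1+u_1r+\cdots+u_nr^n)+O(r^{n+2}\log r),
\end{equation}
where $u_j$ is a local invariant of weight $-j$. Consequently (\cite{G3}, \cite{GoW})
\[
\Vol_g(\{r>\ep\})=b_0\ep^{-n}+\cdots+b_{n-1}\ep^{-1}+\cE\log\tfrac1\ep+V(g,\gb)+o(1).
\]
The energy $\cE$ is independent of $\gb$, but the renormalized volume $V(g,\gb)$ is not. We write $\fp$ for the constant term in any expansion of this type.

Let $W$ be the Weyl tensor of $g$ and $E$ its trace-free Ricci tensor. Let $L$ be the second fundamental form of $\pa M$ for $\gb$ and the inward normal, with trace $H$ and trace-free part $\Lo$. For $n=3$, Graham and Gursky found an explicit local invariant $\cB^{GG}$ such that
\begin{equation}\label{GG}
8\pi^2\chi(M)=\frac14\int_M|W|^2dv_g-\frac12\fp\int_{r>\ep}|E|^2dv_g+6V(g,\gb)+\int_{\pa M}\cB^{GG}dv_h.
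\end{equation}
When $\pa M$ is umbilic they deduced that $V+\frac16\int\cB^{GG}$ is conformally invariant, and they obtained an inequality whose equality case is the Poincar\'e-Einstein condition. Chang, McKeown and Yang \cite{CMY} later gave a version of \eqref{GG} involving the scattering operator, also in dimension four.

For Poincar\'e-Einstein metrics, \eqref{GG} is Anderson's formula \cite{An}. That case was extended to higher dimensions by Albin \cite{Al} and Chang, Qing and Yang \cite{CQY}, and made explicit by Case, Khaitan, Lin, Tyrrell and Yuan \cite{CKLTY}; see \cite{CKLTY2} for minimal submanifolds. These extensions use the Einstein equation and the evenness of the expansion of $g$. Neither is available for singular Yamabe metrics.

Now let $n=2m-1\geq3$ and put
\[
a_m=(-1)^m(2m-1)!!,\qquad c_n=(2\pi)^m/a_m.
\]
Our formula involves the following scalar invariants of $g$:
\begin{equation}\label{WQ}
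\cW=\frac1{a_m}\sum_{\ell=2}^m(-2)^{\ell-m}\frac{(\ell-1)!}{(m-1)!}\,\cP_\ell,\qquad
\cQ=\frac{m!}{a_m}\,v_m(g)-1.
\end{equation}
Here the $\cP_\ell$ are the pointwise conformal invariants of weight $-2m$ introduced in \cite{CKLTY}, and $v_m$ is the renormalized volume coefficient of \cite{G2}. Both are recalled in \S\ref{pfaff}. Since $\cW_gdv_g=\cW_{\gb}dv_{\gb}$, the integral of $\cW$ converges.

We will see that $\cQ$ is at least quadratic in $E$. For $n=3$ one has $\cW=\frac1{24}|W|^2$ and $\cQ=-\frac1{12}|E|^2$. For $n=5$, the formula for $v_3$ in \cite{G2} gives
\[
\cQ=-\tfrac1{40}|E|^2-\tfrac1{480}\tr(E^3)-\tfrac1{60}\langle E,B\rangle,
\]
where $B$ is the Bach tensor. Finally, with $\Delta=\nabla^\alpha\nabla_\alpha$ the Laplacian of $g$, set
\begin{equation}\label{Pi}
\Pi=\prod_{j=1}^{n-1}\Big(1+\frac{\Delta}{j(n-j)}\Big),\qquad \cZ=\Pi\cQ.
\end{equation}
Thus $\cZ$ differs from $\cQ$ by a divergence.

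\begin{theorem}\label{main}
Let $n\geq3$ be odd. There are local invariants $\cB$ and $\cI$ of weight $-n$, with $\cI$ a pointwise conformal invariant, such that the following hold for every singular Yamabe metric $g$ in dimension $n+1$.
\begin{enumerate}
\item[(a)] $\cE=\int_{\pa M}\cI\,dv_h$, and under $\gb\mapsto e^{2\omega}\gb$ the quantity $V(g,\gb)+\int_{\pa M}\cB\,dv_h$ changes by exactly $\int_{\pa M}\cI\omega\,dv_h$. Hence, with $0\log0=0$,
\[
\Vt(g)=V(g,\gb)+\int_{\pa M}\Big(\cB+\frac1n\,\cI\log|\cI|\Big)dv_h
\]
is independent of the compactification.
\item[(b)] The limit
\[
\Lambda(g)=\lim_{\eta\to0^+}\Big(\int_{|\cZ|>\eta}\cZ\,dv_g+\frac{\cE}{n}\log\frac1\eta\Big)
\]
exists, and
\begin{equation}\label{mainformula}
c_n\chi(M)=\int_M\cW\,dv_g+\Lambda(g)+\Vt(g).
\end{equation}
\end{enumerate}
\end{theorem}

No defining function enters the definition of $\Lambda(g)$, so every term in \eqref{mainformula} is an invariant of $g$. The functions $\cI$ and $\cB$ are specific Taylor coefficients, given in \eqref{Idef} and \eqref{Bdef}. We have reduced them to closed form only for $n=3$. There $\cI=\frac23\big(\tr(\Lo^3)+\Lo^{ij}\overline W_{0i0j}\big)$, where $\overline W$ is the Weyl tensor of $\gb$ and $0$ denotes the unit normal, and
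\begin{equation}\label{four}
\Vt(g)=V(g,\gb)+\int_{\pa M}\Big(\tfrac16\cB^{GG}+\tfrac1{18}H|\Lo|^2-3\cI+\tfrac13\cI\log|\cI|\Big)dv_h.
\end{equation}
This extends the invariant of \cite{GG} to non-umbilic boundaries.

When $n=3$, the boundary is umbilic if and only if $E\in L^2(dv_g)$; see \eqref{E2}. The latter condition is the appropriate one in higher dimensions.

\begin{theorem}\label{L2}
Let $n=2m-1\geq3$.
\begin{enumerate}
\item[(a)] $E\in L^2(dv_g)$ if and only if $|E|_g=O(r^m)$. In this case $\cI=0$, the function $\cQ$ is integrable, and
\[
c_n\chi(M)=\int_M(\cW+\cQ)\,dv_g+V(g,\gb)+\int_{\pa M}\cB\,dv_h.
\]
If $g$ is Poincar\'e-Einstein and $\gb$ is a smooth geodesic compactification, then $\cQ=0$ and $\cB=0$.
\item[(b)] There are singular Yamabe metrics with $|E|_g=O(r^{m-1})$ for which no sum of $V(g,\gb)$ and integrals of local invariants is independent of $\gb$.
\end{enumerate}
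\end{theorem}

Part (a) contains the formula of \cite{CKLTY}. Part (b) shows that the decay rate in (a) is sharp, and that a non-polynomial term in $\Vt$ is unavoidable.

We turn to the inequality
\begin{equation}\label{ineq}
c_n\chi(M)\leq\int_M\cW\,dv_g+\Vt(g),
\end{equation}
proved in \cite{GG} for $n=3$ and $\pa M$ umbilic. Let $A$ be the difference between the curvature tensor of $g$ and the tensor of constant sectional curvature $-1$, and set $\|A\|=\sum_{j\leq n}\sup|\nabla^jA|_g$.

\begin{theorem}\label{pinched}
Let $n\geq3$ be odd.
\begin{enumerate}
\item[(a)] If $n+1\equiv0\pmod4$, there is $\delta_n>0$ such that \eqref{ineq} holds for every singular Yamabe metric with $E\in L^2(dv_g)$ and $\|A\|\leq\delta_n$. Equality holds if and only if $g$ is Poincar\'e-Einstein.
\item[(b)] If $n+1\equiv2\pmod4$, there are singular Yamabe metrics on the ball with $E\in L^2(dv_g)$ and $\|A\|$ arbitrarily small for which \eqref{ineq} fails.
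\end{enumerate}
\end{theorem}

One would like to have \eqref{ineq} with no hypotheses, perhaps after changing $\cW$ or the boundary term. This is impossible in every even dimension $\geq 4$.

\begin{theorem}\label{false}
\begin{enumerate}
\item[(a)] Let $n=3$ and let $\gb$ be any metric for which $\pa M$ is not umbilic. Then $\int_M\cW\,dv_g+\Vt(g)$ is unbounded below on the singular Yamabe metrics of those conformal classes on $M$ which agree with $[\gb]$ in some neighborhood of $\pa M$.
\item[(b)] Let $n\geq5$ be odd. Among locally conformally flat manifolds with umbilic boundary and $E\in L^2(dv_g)$, the quantity $\Vt(g)-c_n\chi(M)$ is unbounded both above and below.
\end{enumerate}
\end{theorem}

In (a) all locally determined boundary terms stay fixed, and in (b) every pointwise conformal invariant of the interior vanishes.

Section~\ref{pfaff} gives an explicit decomposition of the Pfaffian of an arbitrary metric. Theorems~\ref{main} and \ref{L2} are proved in \S\ref{proofs}, and Theorems~\ref{pinched} and \ref{false} in \S\ref{inequalities}. In \S\ref{related} we prove the counterpart of the identity $\cE=\int\cI$ for even $n$ and discuss the singular $v_m$-Yamabe problem.

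\section{A decomposition of the Pfaffian}\label{pfaff}

In this section $g$ is any metric in dimension $2m\geq4$. By \cite{FG} there is a Poincar\'e metric $g_+=s^{-2}(ds^2+g_s)$, with $g_s$ even in $s$ and $g_0=g$, such that $|\Ric(g_+)+2mg_+|_{g_+}=O(s^{2m})$ and the leading coefficient of this tensor is tangential and trace-free. These conditions determine $g_s$ modulo $O(s^{2m})$, as well as the trace of its $s^{2m}$ coefficient. We set the undetermined terms to zero. Write
\[
v=(\det g_s/\det g)^{1/2}=\sum_jv^{(2j)}s^{2j},\qquad v_m(g)=(-2)^mv^{(2m)}.
\]

For an algebraic curvature tensor $T$ put
\[
\Pf_\ell(T)=\frac1{4^\ell\ell!}\,\delta^{a_1\dots a_{2\ell}}_{b_1\dots b_{2\ell}}\,T_{a_1a_2}{}^{b_1b_2}\cdots T_{a_{2\ell-1}a_{2\ell}}{}^{b_{2\ell-1}b_{2\ell}},
\]
where $\delta$ is the determinant of Kronecker deltas. The Pfaffian $\Pf(g)$ is $\Pf_m$ of the curvature tensor. On a closed manifold its integral is $(2\pi)^m\chi$.

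Let $A_+$ be the tensor $A$ for $g_+$. The function $\Pf_\ell(A_+)$ is even in $s$ and is $O(s^{2\ell})$. The operator $\Delta_{g_+}+4j(m-j)$ takes even functions which are $O(s^{2j})$ to even functions which are $O(s^{2j+2})$. So for $2\leq\ell\leq m$ we may define
\begin{equation}\label{Pl}
\cP_\ell=\lim_{s\to0}s^{-2m}\prod_{j=\ell}^{m-1}\big(\Delta_{g_+}+4j(m-j)\big)\Pf_\ell(A_+).
\end{equation}
Since $\ell\geq2$, the terms of order $\geq2m$ in $g_s$ do not affect \eqref{Pl}. A conformal change of $g$ changes $g_+$ only by such terms and a diffeomorphism. Hence $\cP_\ell$ is a pointwise conformal invariant of weight $-2m$. In terms of the ambient metric $t^2g_+-dt^2$, it is the invariant $\widetilde\Delta^{m-\ell}\Pf_\ell(\widetilde{\operatorname{Rm}})$ of \cite{CKLTY}.

\begin{proposition}\label{decomp}
There is a natural vector field $X$ such that every metric in dimension $2m$ satisfies
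\[
\Pf(g)=a_m(1+\cQ+\cW)+\dv X.
\]
\end{proposition}

That a decomposition of this kind exists follows from Alexakis' theorem \cite{Ax}. For Einstein metrics, the explicit form is in \cite{CKLTY}. Our proof uses the Chern-Simons Lagrangian of $g_+$, whose relation to the Euler density of the boundary is known in physics \cite{BST}.

\begin{proof}
We use forms with values in the exterior algebra on generators $e_0,\dots,e_{2m}$, which anticommute with $1$-forms. For an orthonormal coframe $\theta^a$ of $g_+$ with curvature forms $\Omega^{ab}$, set $\theta=\theta^ae_a$ and $\Omega=-\frac12\Omega^{ab}e_ae_b$. Then $A_+=\Omega+\theta^2/2$. Elements of even total degree commute, and those of positive degree are nilpotent, so we may substitute them into power series. Brackets will denote the component of top degree, normalized in dimension $k$ by $[\theta^k/k!]=dv$. Thus $[\theta^{k-2\ell}T^\ell]=(k-2\ell)!\,\ell!\,\Pf_\ell(T)\,dv$.

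Define $\cC$ by $\cC\,dv_{g_+}=\big[e^\Omega\int_0^\theta e^{x^2/2}dx\big]$. From
\[
e^{-\theta^2/2}\int_0^\theta e^{x^2/2}dx=\sum_k\frac{(-1)^k\theta^{2k+1}}{(2k+1)!!}
\]
we obtain
\begin{equation}\label{C1}
\cC=\sum_{\ell=0}^m(-1)^{m-\ell}(2m-2\ell)!!\,\Pf_\ell(A_+).
\end{equation}
We compute the coefficient of $s^{2m}$ in $v\cC$ in two ways, modulo natural divergences.

First, the $s^{2m}$ coefficient of
\[
v\Delta_{g_+}f=s^{2m+1}\pa_s(s^{1-2m}v\,\pa_sf)+s^2\dv_g(v\,g_s^{-1}df)
\]
is a divergence. By \eqref{Pl}, the $s^{2m}$ coefficient of $v\Pf_\ell(A_+)$ is therefore congruent, for $\ell\geq2$, to
\[
\frac{(\ell-1)!}{4^{m-\ell}(m-1)!(m-\ell)!}\,\cP_\ell.
\]
Also $2\Pf_1(A_+)=R_{g_+}+2m(2m+1)=O(s^{2m+2})$. So \eqref{C1} gives $m!\,v_m+a_m\cW=a_m(1+\cQ+\cW)$.

For the second computation put $t=-\log s$, so that $g_+=dt^2+G_t$ with $G_t=s^{-2}g_s$. Choose the coframe parallel along the $t$-lines, with $\theta^0=dt$. Write $\theta=\vartheta+\xi$, where $\xi=dt\,e_0$, and put $\lambda=\dot\vartheta$, a dot denoting $\pa_t$. Let $\Gamma=-\frac12\Gamma^{ij}e_ie_j$, $\Omega_t$ and $d^\nabla$ be the connection, curvature and covariant exterior derivative of $G_t$. The structure equations give
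\[
\Omega=\Omega_t-\tfrac12\lambda^2+dt\,\dot\Gamma-(d^\nabla\lambda)e_0-\dot\lambda\xi,\qquad
\dot\Omega_t=d^\nabla\dot\Gamma,\qquad d^\nabla\Omega_t=d^\nabla\vartheta=0.
\]
Extracting the coefficient of $\xi$, we find $\cC\,dv_{G_t}=[K]$, where
\[
K=e^{\Omega_t-\lambda^2/2}\Big(e^{\vartheta^2/2}-(\dot\lambda+\dot\Gamma\,d^\nabla\lambda)\int_0^\vartheta e^{x^2/2}dx\Big).
\]
Set
\[
\Phi=e^{\Omega_t}\int_0^\vartheta e^{x^2/2}\int_x^\lambda e^{-y^2/2}\,dy\,dx,
\]
and denote its formal partial derivatives by $\Phi_\lambda$ and $\Phi_\vartheta$. The Leibniz rule gives
\[
\pa_t\Phi=d^\nabla(\dot\Gamma\Phi)+(\dot\lambda+\dot\Gamma\,d^\nabla\lambda)\Phi_\lambda+\lambda\Phi_\vartheta.
\]
Hence
\[
\begin{split}
K&=d^\nabla(\dot\Gamma\Phi)-\pa_t\Phi+e^{\Omega_t+\vartheta^2/2}\Big(e^{-\lambda^2/2}+\lambda\int_\vartheta^\lambda e^{-y^2/2}dy\Big)\\
&=d^\nabla(\dot\Gamma\Phi)-\pa_t\Phi+e^{\Omega_t}+\int_\vartheta^\lambda(\lambda-y)\,e^{\Omega_t+(\vartheta^2-y^2)/2}dy.
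\end{split}
\]
Take the top component, and then the constant term in its Laurent expansion in $s$. The first term gives a natural divergence, since $\dot\Gamma$ is a component of the curvature of $g_+$. The second gives zero, since $\pa_t=-s\pa_s$. The third gives $\Pf(g)dv_g$, since $[e^{\Omega_t}]=\Pf(g_s)dv_{g_s}$.

In the last term, $\Omega_t$ and $\lambda-\vartheta$ are $O(s^2)$ with respect to $G_t$. Its top component contains $(\lambda-\vartheta)^2$ and $m-1$ further factors of this size. It is therefore $O(s^{2m+2})dv_{G_t}=O(s^2)dv_g$ and does not contribute. As $dv_{G_t}=s^{-2m}v\,dv_g$, the $s^{2m}$ coefficient of $v\cC$ is congruent to $\Pf(g)$.
\end{proof}

The next lemma can also be extracted from the structure theory of \cite{G2}.

\begin{lemma}\label{quadratic}
Suppose $R=-2m(2m-1)$. Then $\cQ$ is a universal linear combination of complete contractions of tensors $\nabla^aE$ and $\nabla^bW$, each having at least two factors of the form $\nabla^aE$. A contraction with $k$ factors contains at most $2m-2k$ derivatives.
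\end{lemma}

\begin{proof}
Put $\rho=-s^2/2$, write $g_\rho$ for $g_s$, and let $'=\pa_\rho$ and $U=\frac12g_\rho^{-1}g_\rho'$. The equations for $g_+$ (see \cite[Chapter 3]{FG}) include, modulo $O(\rho^{m-1})$,
\begin{gather*}
\rho g_\rho''-\rho g_\rho'g_\rho^{-1}g_\rho'+(\rho\tr U-m+1)g_\rho'-(\tr U)g_\rho+\Ric(g_\rho)=0,\\
(\tr U)'+\tr(U^2)=0.
\end{gather*}
Let $\mathfrak I$ be the ideal of natural tensors generated by the $\nabla^aE$. For $1\leq k\leq m-1$, the first equation determines $\pa_\rho^kg_\rho|_{\rho=0}$ from the lower derivatives. The Ricci tensor of a constant multiple of $g$ is $-(2m-1)g+E$. By induction, each of these derivatives is a constant multiple of $g$ modulo $\mathfrak I$. So the Taylor coefficients of the trace-free part $\mathring U$ through order $m-2$ lie in $\mathfrak I$.

For $w=v^{1/(2m)}$ the second equation becomes
\[
w''=-\tfrac1{2m}\tr(\mathring U^2)\,w+O(\rho^{m-1}),\qquad w(0)=1,\quad w'(0)=-\tfrac12,
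\]
where we used that $U(0)$ is the Schouten tensor. Thus $w\equiv1-\rho/2$ modulo $\mathfrak I^2$ through order $m$. Since $v_m$ is the coefficient of $\rho^m$ in $w^{2m}$, we obtain $v_m\equiv(-2)^{-m}\binom{2m}m=a_m/m!$ modulo $\mathfrak I^2$.

Assign degree $2$ to $E$ and $W$ and degree $1$ to $\nabla$. The same recursion shows that the $\rho^k$ coefficients of $g_\rho$ and $w$ used above have degree at most $2k$. This gives the last assertion.
\end{proof}

\section{Proofs of Theorems~\ref{main} and \ref{L2}}\label{proofs}

Let $g$ be a singular Yamabe metric; for the moment $n\geq2$ is arbitrary. Estimates $O(r^a)$ near $\pa M$ are understood to persist after applying $r\pa_r$ and tangential derivatives. Call a function \emph{regular} if it has the form
\[
f_0+f_1r+\cdots+f_nr^n+O(r^{n+1/2}),
\]
with $f_j$ a local invariant of weight $-j$. Regular tensors are defined in the same way, using components in the frame $r\pa_r$, $r\pa_{x^i}$.

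By \eqref{uexp}, $u/r$ and $g$ are regular. Regularity is preserved by products, contractions and $\nabla$. In particular the curvature of $g$, its covariant derivatives, and the second fundamental forms of the level sets of $r$ are regular. Moreover $|A|_g=O(r)$.

Let $\nu=u\pa_r$, the inward $g$-unit normal to these level sets. For regular $f$, let $\{f\}$ be the coefficient of $r^n$ in $f\,(r/u)^n(\det h_r/\det h)^{1/2}$. This is a local invariant of weight $-n$. The integral of $f$ over $\{r=\ep\}$ with respect to the area element $d\sigma$ of $g$ has an expansion with no logarithmic term, and
\begin{equation}\label{slice}
\fp\int_{r=\ep}f\,d\sigma=\int_{\pa M}\{f\}\,dv_h.
\end{equation}

Write the operator in \eqref{Pi} as $\Pi=1+\Delta q(\Delta)$, with $q$ a polynomial. Removing the terms of an expansion by shifted Laplacians is the mechanism of \cite{GJMS}, and it is applied to Einstein metrics in \cite{CKLTY}. The point of the next lemma is that it requires no curvature equation and no parity, provided that the constant term is absent.

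\begin{lemma}\label{key}
Let $f$ be a regular function which depends only on $g$ and vanishes on $\pa M$. Then
\[
\Pi f=I(f)\,r^n+O(r^{n+1/2}),
\]
where $I(f)$ is a pointwise conformal invariant of weight $-n$. The coefficient of $\log\frac1\ep$ in $\int_{r>\ep}f\,dv_g$ is $\int_{\pa M}I(f)\,dv_h$, and
\begin{equation}\label{fpf}
\fp\int_{r>\ep}f\,dv_g=\fp\int_{r>\ep}\Pi f\,dv_g+\int_{\pa M}\{\nu\,q(\Delta)f\}\,dv_h.
\end{equation}
Under $\gb\mapsto e^{2\omega}\gb$, the first term on the right changes by $\int_{\pa M}I(f)\,\omega\,dv_h$.
\end{lemma}

\begin{proof}
For $a\in C^\infty(\pa M)$ we have $\Delta(ar^j)=-j(n-j)ar^j+O(r^{j+1})$. So the $j$th factor of $\Pi$ takes regular functions which are $O(r^j)$ to regular functions which are $O(r^{j+1})$. Applying the factors in order gives the expansion of $\Pi f$.

The function $\Pi f$ does not depend on $\gb$, and the distance function of $e^{2\omega}\gb$ is $\hat r=e^\omega r+O(r^2)$. Hence $I(f)$ is a pointwise conformal invariant. By the divergence theorem,
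\[
\int_{r>\ep}f\,dv_g=\int_{r>\ep}\Pi f\,dv_g+\int_{r=\ep}\nu\,q(\Delta)f\,d\sigma,
\]
and near $\pa M$
\[
\Pi f\,dv_g=\big(I(f)r^{-1}+O(r^{-1/2})\big)\,dr\,dv_h.
\]
With \eqref{slice}, these give the logarithmic coefficient and \eqref{fpf}. Finally, $\{\hat r>\ep\}$ has the form $\{r>\ep e^{-\omega}(1+O(\ep))\}$, so the last display also gives the transformation law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Chern's formula \cite{Ch} to $g$ on $\{r\geq\ep\}$:
\[
(2\pi)^m\chi(M)=\int_{r>\ep}\Pf(g)\,dv_g+\int_{r=\ep}\Theta\,d\sigma.
\]
Here $\Theta$ is a universal polynomial in the curvature of $g$ and the second fundamental form of the level set, so it is regular. By Proposition~\ref{decomp},
\begin{equation}\label{epeq}
c_n\chi(M)=\int_{r>\ep}(1+\cQ+\cW)\,dv_g+\frac1{a_m}\int_{r=\ep}\big(\Theta-g(X,\nu)\big)d\sigma.
\end{equation}
Lemma~\ref{quadratic} shows that $\cQ$ vanishes on $\pa M$, so Lemma~\ref{key} applies to it. Define
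\begin{align}
\cI&=-I(\cQ)=-\lim_{r\to0}r^{-n}\cZ,\label{Idef}\\
\cB&=\big\{a_m^{-1}\big(\Theta-g(X,\nu)\big)+\nu\,q(\Delta)\cQ\big\}.\label{Bdef}
\end{align}
The logarithmic terms in \eqref{epeq} give $\cE=\int\cI\,dv_h$. The constant terms give
\begin{equation}\label{fpformula}
c_n\chi(M)=\int_M\cW\,dv_g+\fp\int_{r>\ep}\cZ\,dv_g+V(g,\gb)+\int_{\pa M}\cB\,dv_h.
\end{equation}
Under $\gb\mapsto e^{2\omega}\gb$, the finite part changes by $-\int\cI\omega\,dv_h$, so $V+\int\cB\,dv_h$ changes by $\int\cI\omega\,dv_h$. The function $\cI\log|\cI|$ is continuous, $\cI\,dv_h$ is invariant, and $\log|\cI|$ changes by $-n\omega$ where $\cI\neq0$. This proves (a).

By \eqref{fpformula}, part (b) is equivalent to
\begin{equation}\label{Lambda}
\Lambda(g)=\fp\int_{r>\ep}\cZ\,dv_g-\frac1n\int_{\pa M}\cI\log|\cI|\,dv_h.
\end{equation}
Outside a collar $\{r<r_0\}$ the limit as $\eta\to0$ is immediate. In the collar,
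\[
|\cZ+\cI r^n|\leq Cr^{n+1/2},\qquad \cZ\,dv_g=(-\cI r^{-1}+F)\,dr\,dv_h,\qquad |F|\leq Cr^{-1/2}.
\]
For $x\in\pa M$ and $0<\eta\leq1$, let $S_\eta=\{r<r_0:|\cZ(r,x)|>\eta\}$ and
\[
\phi_\eta(x)=\int_{S_\eta}(-\cI r^{-1}+F)\,dr+\frac{\cI}n\log\frac1\eta.
\]
If $\cI(x)=0$, then $\phi_\eta(x)\to\int_0^{r_0}F\,dr$ and $|\phi_\eta(x)|\leq 2C\sqrt{r_0}$.

Suppose $\cI(x)\neq0$, and let $r_x=\min\big(r_0,(\cI(x)/2C)^2\big)$. On $(0,r_x)$ the ratio $|\cZ|/(|\cI|r^n)$ lies in $[\frac12,\frac32]$, and it tends to $1$ as $r\to0$. The second fact gives
\[
\phi_\eta(x)\to\int_0^{r_0}F\,dr-\cI\log r_0-\frac1n\cI\log|\cI|.
\]
The first fact, together with $\log(r_0/r_x)=O(1+|\log|\cI||)$, gives
\[
\int_{S_\eta}\frac{dr}r=\frac1n\log\frac1\eta+O\big(1+\big|\log|\cI|\big|\big)
\]
uniformly in $x$ and $\eta$. So $\phi_\eta$ is uniformly bounded, and \eqref{Lambda} follows by dominated convergence.
\end{proof}

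\begin{remark}
To derive \eqref{four}, let $n=3$. By \cite[\S\S2, 4]{GG}, we have $u_1=-H/6$, $(\det h_r/\det h)^{1/2}=1-Hr+O(r^2)$, and
\begin{equation}\label{E2}
|E|^2dv_g=\Big(4|\Lo|^2r^{-2}+8\big(\tr(\Lo^3)+\Lo^{ij}\overline W_{0i0j}\big)r^{-1}+O(1)\Big)dr\,dv_h.
\end{equation}
For $f=f_2r^2+f_3r^3+O(r^{7/2})$ one computes
\[
(1+\tfrac12\Delta)f=(f_3-\tfrac13Hf_2)r^3+O(r^{7/2}),\qquad \{\nu f\}=3f_3-\tfrac43Hf_2.
\]
Take $f=\cQ=-\frac1{12}|E|^2$. Then \eqref{E2} gives $f_2=-\frac13|\Lo|^2$ and the stated value of $\cI=\frac13Hf_2-f_3$. Since $q(\Delta)=\frac12+\frac12(1+\frac12\Delta)$, we get $\{\nu\,q(\Delta)\cQ\}=\frac1{18}H|\Lo|^2-3\cI$. Comparing \eqref{GG} with \eqref{epeq} shows that the rest of \eqref{Bdef} has the same integral as $\frac16\cB^{GG}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{L2}]
(a) The tensor $E$ is regular, and $dv_g$ is comparable to $r^{-2m}dr\,dv_h$. So $E\in L^2$ exactly when its coefficients of order less than $m$ vanish. In that case all $|\nabla^aE|_g$ are $O(r^m)$, and Lemma~\ref{quadratic} gives $\cQ=O(r^{n+1})$. Hence $\cQ$ is integrable, $\cI=0$, and $\{\nu\,q(\Delta)\cQ\}=0$. The formula follows from \eqref{fpf} and \eqref{fpformula}.

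Since $\cB$ has odd weight, each of its contractions contains some $\pa_r^jh_r|_{r=0}$ with $j\leq n$ odd. If $j=n$, the contraction is the trace of this tensor. For a geodesic compactification of a Poincar\'e-Einstein metric, these tensors vanish for $j<n$ and the trace vanishes for $j=n$ \cite{G1}. So $\cB=0$.

(b) On $T^n\times[0,1]$ take $\gb=dr^2+\sum_ie^{2b_i(r)}dx_i^2$ with $\sum_ib_i=0$. Let $b=0$ near $r=1$, and let $b=(r^{m-1}+r^m)\beta$ near $r=0$, where $\beta$ is a nonzero constant vector. The scalar curvature of $\gb$ is $-|b'|^2$. By uniqueness $u$ depends only on $r$, and its equation is
\begin{equation}\label{ode}
(u')^2-\frac2{n+1}uu''+\frac{|b'|^2u^2}{n(n+1)}=1.
\end{equation}
At $r=0$ this gives $u_j=0$ for $1\leq j\leq n-2$, and $u_n=-m(m-1)|\beta|^2/(n(n+1))$. Thus $|E|_g=O(r^{m-1})$. Since $dv_g=u^{-n-1}dr\,dx$, we find $\cE=-(n+1)u_n\Vol(T^n)\neq0$; the other boundary component contributes nothing.

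Under $\gb\mapsto c^2\gb$, the renormalized volume changes by $\cE\log c$, while the integral of a local invariant is multiplied by a power of $c$. So no sum of such terms with $V$ is invariant.
\end{proof}

\section{Inequalities}\label{inequalities}

Throughout this section $n=2m-1\geq3$. When $E\in L^2$, Theorem~\ref{L2} shows that \eqref{ineq} is equivalent to $\int_M\cQ\,dv_g\leq0$. We first identify the quadratic part of this integral. Let $D=\nabla^*\nabla-2$, acting on symmetric $2$-tensors, and define a polynomial of degree $m-2$ by
\begin{equation}\label{p}
p(x)=\frac1{2nx}\bigg(\prod_{i=1}^{m-1}\Big(1-\frac x{i(n-i)}\Big)-1\bigg).
\end{equation}

\begin{lemma}\label{hessian}
If $g$ is a singular Yamabe metric with $E\in L^2$ and $\|A\|\leq1$, then
\begin{equation}\label{quad}
\Big|\int_M\cQ\,dv_g-\langle E,p(D)E\rangle_{L^2}\Big|\leq C\,\|A\|\,\|E\|_{H^{m-2}}^2,
\end{equation}
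where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
We first show that \eqref{quad} holds for some universal polynomial $p$ of degree at most $m-2$. Expressions quadratic in the $\nabla^aE$ are $O(r^{n+1})$, so we may integrate by parts without boundary terms.

Consider a contraction in Lemma~\ref{quadratic} with at least three factors. It contains at most $2m-6$ derivatives, and all factors other than two of the $\nabla^aE$ can be regarded as derivatives of $A$. After integrating by parts so that these two have order at most $m-2$, its integral is bounded by the right side of \eqref{quad}.

A contraction with two factors can be brought to the form $E*\nabla^aE$ with $a\leq2m-4$. Commuting derivatives produces terms of this form with smaller $a$, together with terms of the kind just estimated. Now $E$ is trace-free and, since $R$ is constant, divergence-free. A derivative contracted with an index of either copy of $E$ can therefore be removed, by commuting it inward, or by commuting it outward and integrating by parts. By induction on $a$, only the terms $\langle E,(\nabla^*\nabla)^kE\rangle$ with $k\leq m-2$ remain.

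The same argument, with the same $p$, applies to closed manifolds with $R=-n(n+1)$. We use this to determine $p$. Let $g_0$ be a closed hyperbolic metric in dimension $2m$. On trace-free tensors $D=\Delta_L+2n$, where $\Delta_L$ is the Lichnerowicz Laplacian. Let $\gamma$ be trace-free and divergence-free, with $D\gamma=x\gamma$ and $\|\gamma\|_{L^2}=1$. Infinitely many values of $x$ occur.

Let $g_\tau$ be the metric conformal to $g_0+\tau\gamma$ with $R=-n(n+1)$. At $\tau=0$ we have $\dot g=\gamma$ and $\dot E=\frac12x\gamma$. The functional $\int(R+n(n-1))\,dv$ is critical at $g_0$, has second variation $-x/2$ in the direction $\gamma$, and equals $-2n\Vol(g_\tau)$ along the family. Hence
\[
\frac{d^2}{d\tau^2}\Big|_{\tau=0}\int(1+\cQ)\,dv_{g_\tau}=\frac x{4n}+\frac12x^2p(x).
\]
On the other hand, $\int v_m\,dv$ is a universal multiple of the total $Q$-curvature \cite{GZ}. By Matsumoto's formula \cite[Theorem 0.2]{Ma}, the second variation of the total $Q$-curvature at $g_0$ in the direction $\gamma$ is
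\[
-\frac14\prod_{j=0}^{m-1}\big(x-2j(n-2j)\big).
\]
Since $n$ is odd, the numbers $2j(n-2j)$ with $1\leq j\leq m-1$ are the numbers $i(n-i)$ with $1\leq i\leq m-1$. So $1+2nx\,p(x)$ is a constant multiple of the product in \eqref{p}. Setting $x=0$ shows that the constant is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pinched}]
(a) Here $m$ is even. We claim that $p<0$ on $\mathbb R$. Denote the product in \eqref{p} by $\varpi(x)$. For $x<0$ we have $\varpi>1$, and $\varpi'(0)<0$. For $x>n^2/4$, the product has an odd number of factors, all negative, so $\varpi<0$. For $0<x\leq n^2/4$, write $x=z(n-z)$ with $0<z\leq n/2$. Then $\varpi=\prod_{i=1}^{n-1}(1-z/i)$. If $k$ is the integer with $k<z\leq k+1$, this gives
\[
|\varpi|<\frac{k!\,(n-1-k)!}{(n-1)!}\leq1.
\]
The claim follows.

Consequently $p(x)\leq-c(3+x)^{m-2}$ on $[-2,\infty)$ for some $c>0$. As $g$ is complete and all derivatives of $E$ are in $L^2$, the spectral theorem gives
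\[
\langle E,p(D)E\rangle\leq-c\,\langle E,(1+\nabla^*\nabla)^{m-2}E\rangle\leq-c'\|E\|^2_{H^{m-2}}.
\]
The last step follows by commuting derivatives and interpolating, and $c'>0$ depends only on $n$ when $\|A\|\leq1$. By Lemma~\ref{hessian}, $\int\cQ\,dv_g\leq-\frac12c'\|E\|^2_{H^{m-2}}$ once $\|A\|$ is small enough. This gives both the inequality and its equality case.

(b) Here $m$ is odd, so the leading coefficient of $p$ is positive. Let $g_0$ be the hyperbolic metric on the ball. There are nonzero trace-free, divergence-free tensors $\gamma$ for $g_0$ supported in arbitrarily small balls. To obtain one, apply the linearized Bach operator of the flat metric to a suitable compactly supported tensor, and use the conformal covariance of the divergence on trace-free tensors. If the support is small enough, the Poincar\'e inequality and interpolation give $\langle D\gamma,p(D)D\gamma\rangle>0$.

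The scalar curvature of $g_0+\tau\gamma$ differs from $-n(n+1)$ by a compactly supported term of size $O(\tau^2)$. The operator $\Delta-(n+1):H^{k+2}\to H^k$ is invertible. By the implicit function theorem, the singular Yamabe metric of this conformal class is $e^{2\varphi}(g_0+\tau\gamma)$, with $\varphi=O(\tau^2)$ in $H^k$ for each large $k$. It has $\|A\|=O(\tau)$ and $E=\frac\tau2D\gamma+O(\tau^2)$ in $H^{m}$. Lemma~\ref{hessian} gives $\int\cQ\,dv_g>0$ for small $\tau\neq0$.
\end{proof}

For Theorem~\ref{false} we need a renormalized version of a standard estimate for closed manifolds (see \cite{Le}).

\begin{lemma}\label{compare}
Let $g$ be a singular Yamabe metric and let $g'=e^{2\varphi}g$, with $\varphi=O(r^{n+1/2})$. Put $\kappa=\max\big(0,-R_{g'}/(n(n+1))\big)$. Then
\[
V(g,\gb)\leq\fp\int_{r>\ep}\kappa^m\,dv_{g'}.
\]
\end{lemma}

\begin{proof}
The transformation law of scalar curvature reads
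\[
-\frac{e^{2\varphi}R_{g'}}{n(n+1)}=1+y,\qquad y=\frac1m\Big(\Delta\varphi+\frac{n-1}2|d\varphi|_g^2\Big).
\]
Since $\max(0,1+y)^m\geq1+my$, we have $\kappa^mdv_{g'}\geq(1+\Delta\varphi)\,dv_g$. Integrate over $\{r>\ep\}$, and note that $\int_{r=\ep}\nu\varphi\,d\sigma=O(\ep^{1/2})$.
\end{proof}

The coefficients in \eqref{uexp} are locally determined. So the hypothesis on $\varphi$ holds whenever, near $\pa M$, the metric $g'$ has scalar curvature $-n(n+1)$ and its conformal factor has an expansion \eqref{uexp}.

\begin{proof}[Proof of Theorem~\ref{false}]
(a) Rescale $\gb$ so that $H=0$, and let $g=u^{-2}\gb$ be its singular Yamabe metric. Then $u=r+O(r^3)$, so
\[
r^2g=dr^2+h-2r\Lo+\beta,
\]
where the components of $\beta$ in the coordinates $(r,x)$ are $O(r^2)$. Extend $r$ to a smooth function which is positive in the interior, and extend $dr^2+h$ to a metric $G_0$ on $M$.

Choose $\psi,\zeta\in C_c^\infty([0,\infty))$, with $\psi(y)=y$ and $\zeta(y)=1$ on $[0,1]$, such that
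\[
\mu:=\int_1^\infty\big(\psi''-2\psi'/y\big)^2dy<4.
\]
To see that this is possible, take $\psi=1+\log y$ for $y\geq1$, which gives $\mu=3$. Cutting off at scale $Y$ changes the integral by $O(Y^{-3}\log^2Y)$. The resulting $C^{1,1}$ function can be approximated in $H^2$ by smooth functions of the required form.

For small $\delta>0$ put
\[
G_\delta=G_0-2\delta\,\psi(r/\delta)\Lo+\zeta(r/\delta)\beta,\qquad g'_\delta=r^{-2}G_\delta.
\]
Then $g_\delta'=g$ for $r\leq\delta$, and $G_\delta=G_0$ for $r\geq C\delta$, with $C$ fixed. We have
\[
E_{g'_\delta}=\tf\big(\Ric(G_\delta)+2r^{-1}\nabla^2_{G_\delta}r\big).
\]
For $r\geq C\delta$ this is bounded with respect to $G_0$, uniformly in $\delta$. For $\delta\leq r\leq C\delta$, set $y=r/\delta$. There $\Ric(G_\delta)=\delta^{-1}\psi''(y)\Lo+O(1)$ and $\nabla^2_{G_\delta}r=-\psi'(y)\Lo+O(\delta)$. Since the $L^2$ norm of a $2$-tensor is conformally invariant in dimension four,
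\[
\int_{r>\delta}|E_{g'_\delta}|^2dv_{g'_\delta}=\frac\mu\delta\int_{\pa M}|\Lo|^2dv_h+O(1).
\]
By \eqref{E2}, the corresponding integral for $g$ is $4\delta^{-1}\int|\Lo|^2dv_h+O(|\log\delta|)$. The two metrics agree for $r\leq\delta$, and $\mu<4$. Therefore
\begin{equation}\label{minusinf}
\fp\int_{r>\ep}|E_{g'_\delta}|^2dv_{g'_\delta}\longrightarrow-\infty\qquad\text{as }\delta\to0.
\end{equation}

The metric $\gb_\delta=u^2g'_\delta$ is smooth on $M$ and equals $\gb$ near $\pa M$. Let $g_\delta$ be its singular Yamabe metric. For $\ep<\delta$, Chern's formula shows that the integral of $\frac14|W|^2-\frac12|E|^2+\frac1{24}R^2$ over $\{r>\ep\}$ is the same for $g'_\delta$ as for $g$. Combining this with Lemma~\ref{compare},
\[
\begin{split}
\frac14\int_M|W_{g_\delta}|^2dv_{g_\delta}+6V(g_\delta,\gb_\delta)
&\leq\fp\int_{r>\ep}\Big(\frac14|W_{g'_\delta}|^2+\frac1{24}R_{g'_\delta}^2\Big)dv_{g'_\delta}\\
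&=C_0+\frac12\fp\int_{r>\ep}|E_{g'_\delta}|^2dv_{g'_\delta},
\end{split}
\]
with $C_0$ independent of $\delta$. The boundary integral in $\Vt(g_\delta)$ is also independent of $\delta$. So (a) follows from \eqref{minusinf}.

(b) First take the flat product $T^n\times[0,\ell]$, with $\ell=2\int_0^1(1-y^{n+1})^{-1/2}dy$. Here $\chi=0$ and $\cB=\cI=0$. Equation \eqref{ode} with $b=0$ is solved by $(u')^2=1-u^{n+1}$. In particular $u=r+O(r^{n+2})$, so $E\in L^2$ and
\[
\Vt(g)=2\Vol(T^n)\bigg(\int_0^1\frac{(1-y^{n+1})^{-1/2}-1}{y^{n+1}}\,dy-\frac1n\bigg)\geq2\Vol(T^n)\Big(\frac12-\frac1n\Big).
\]
Enlarging the torus gives $\Vt-c_n\chi\to+\infty$.

For the other direction, let $k=1$ if $m$ is odd and $k=2$ if $m$ is even. Let $Y$ be the product of the unit sphere $S^{2m-2k}$ with a closed hyperbolic manifold of dimension $2k$. Then $Y$ is locally conformally flat. Since $m\geq2k$, its scalar curvature is nonnegative. The sign of $\chi(Y)$ is $(-1)^k=(-1)^m$, so $c_n\chi(Y)>0$. By residual finiteness, $Y$ has connected covers $Y_j$ of finite degrees $d_j\to\infty$.

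Fix a conformally flat chart $\{|x|<3\}$ in $Y$, lift it to each $Y_j$, and let $M_j=Y_j\setminus\{|x|<1\}$. The boundary is umbilic, and $\chi(M_j)=d_j\chi(Y)-1$. Choose a conformal metric $g'$ on $M_j$ which equals the hyperbolic metric $4(|x|^2-1)^{-2}|dx|^2$ near the boundary and the product metric outside $\{|x|<2\}$. Make the same choice in the chart for all $j$.

The singular Yamabe metric $g_j$ agrees with $g'$ to relative order $O(r^{n+1/2})$, so $E\in L^2$. In Lemma~\ref{compare}, $\kappa$ vanishes outside $\{|x|<2\}$. Hence $\Vt(g_j)$ is bounded above independently of $j$, while $c_n\chi(M_j)\to+\infty$.
\end{proof}

\section{Related problems}\label{related}

The identity $\cE=\int\cI\,dv_h$ is an instance of the conjectural analogue for submanifolds of Alexakis' decomposition (see \cite{MN}, \cite{CKLTY2}). For $n\leq4$, explicit formulas for the energy are given in \cite{G3}, \cite{GoW}, \cite{BGW} and \cite{J}. Together with Theorem~\ref{main}(a), the next result establishes the decomposition of $\cE$ in every dimension.

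\begin{theorem}\label{even}
Let $n\geq2$ be even. There is a pointwise conformal invariant $\cI$ of weight $-n$ such that every singular Yamabe metric in dimension $n+1$ satisfies
\[
\cE=\frac{(-2\pi)^{n/2}}{n!!}\,\chi(\pa M)+\int_{\pa M}\cI\,dv_h.
\]
\end{theorem}

\begin{proof}
We deform $g$ near $\pa M$ to a Poincar\'e metric, without making any choices. For a metric $G$ put $S(G)=\Ric(G)+nG$. Suppose that $G$ is regular, depends only on $g$, and satisfies $|G-g|_g=O(r)$ and $|S(G)|_g=O(r^j)$ for some $j$ with $1\leq j\leq n$. The metric $g$ itself has these properties with $j=1$.

By the Bianchi identity, $S=S(G)$ satisfies $\dv_GS=\frac12d\tr_GS$. So the linearization of $S$ at $G$ in the direction $S$ is $\frac12(\Delta_L+2n)S$. For a constant $c\neq0$ it follows that
\[
S\big(G-\tfrac2cS\big)=S-c^{-1}(\Delta_L+2n)S+O(r^{j+1}).
\]
The operator $\Delta_L+2n$ acts on the coefficient of $r^j$ as follows \cite[\S2]{GL}. It is multiplication by $j(n-j)$ on trace-free tangential tensors, by $j(n-j)+n+1$ on mixed tensors, and by $j(n-j)+2n$ on the span of $dr^2$ and $h$.

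If $j<n$, all three numbers are nonzero. Replacing $G$ by $G-\frac2cS(G)$ three times, with these values of $c$, gives $|S|_g=O(r^{j+1})$. If $j=n$, two such steps make the leading coefficient of $S$ tangential and trace-free. Each step preserves the other properties of $G$.

Let $G$ be the final metric. Discarding the remainder in the expansion of $r^2G$ gives a smoothly conformally compact metric satisfying the equations of a Poincar\'e metric for $h$. The logarithmic coefficient in its volume expansion is $\int_{\pa M}v^{(n)}(h)\,dv_h$, whichever defining function is used (\cite{G1}, \cite{GoW}). The remainder does not affect this coefficient. Applying Lemma~\ref{key} in a collar to $f=dv_G/dv_g-1$, we obtain
\[
\cE+\int_{\pa M}I(f)\,dv_h=\int_{\pa M}v^{(n)}(h)\,dv_h.
\]
By Proposition~\ref{decomp} in dimension $n$, the right side equals
\[
\frac{(-2\pi)^{n/2}}{n!!}\,\chi(\pa M)-\frac{(n-1)!!}{n!!}\int_{\pa M}\cW_h\,dv_h.
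\]
For $n=2$ this holds with $\cW_h=0$, because $v^{(2)}(h)=-R_h/4$. So we may take $\cI=-I(f)-\frac{(n-1)!!}{n!!}\cW_h$.
\end{proof}

Finally, consider the singular $v_m$-Yamabe problem in dimension $2m$, which is the equation $\cQ=0$. By \cite[\S5]{GG}, a polyhomogeneous solution has an expansion of the form \eqref{uexp}. That is all we used in deriving \eqref{slice} and \eqref{epeq}. For such a solution, \eqref{epeq} therefore gives $\cE=0$ and
\[
c_n\chi(M)=\int_M\cW\,dv_g+V(g,\gb)+\frac1{a_m}\int_{\pa M}\{\Theta-g(X,\nu)\}\,dv_h.
\]
These are the statements announced without proof in \cite[Theorems 5.1 and 5.3]{GG}. The conformal invariant left unspecified there may be taken to be $\cW$.

\end{document}
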